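\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\Sub}{\mathscr S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Local Exchange for Minuscule Coxeter Dressians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every minuscule type, a tropical vector lies in the Coxeter Dressian if and only if it satisfies the distance-$2$ relations and has connected support. In type $E_7$ this settles a conjecture of Gross, K\"uhn, and Luber. It also gives a computer-free proof that Coxeter matroids of type $(E_7,P_7)$ have the strong exchange property. For arbitrary parabolic subgroups, we show that a subdivision is matroidal as soon as none of its edges joins two vertices at distance $2$.
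\end{abstract}

\maketitle

\section*{Introduction}

The Grassmannian is cut out by the Grassmann--Pl\"ucker relations, and the solutions of their tropicalizations are the valuated matroids. Most of these relations are redundant. By work of Speyer \cite{Spe}, Murota \cite{Mur00,Mur06}, and Rinc\'on \cite{Rin}, a real vector satisfies all of them if and only if it satisfies those with three terms. This in turn holds if and only if the vector subdivides the hypersimplex into matroid polytopes. Rinc\'on proved the same for the Wick relations of the spinor variety.

Grassmannians and spinor varieties are examples of minuscule flag varieties. For every minuscule type $(\Phi,P)$, Calvert, Dermenjian, Fink, and Smith \cite{CDFS25} found quadrics whose tropicalizations, the \emph{strong exchange relations}, detect the strong exchange property of Borovik, Gelfand, and White \cite{BGW}. Gross, K\"uhn, and Luber \cite{GKL} introduced the \emph{Coxeter Dressian} $\Dr(\Phi,P)$ defined by these relations, and singled out the \emph{distance-$2$ relations} as the analogues of the three-term relations. For vectors with finite entries, they proved that the distance-$2$ relations
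\begin{itemize}
\item characterize matroidal subdivisions, except in type $(B_n,P_n)$, where this is false \cite[Theorem A]{GKL};
\item imply all strong exchange relations, except in type $(E_7,P_7)$, where they left this as a conjecture \cite[Theorem D and Conjecture 4.24]{GKL}.
\end{itemize}
Type $E_6$ has since been studied in detail by Corey \cite{Cor}, but to our knowledge the conjecture has remained open.

Our main result removes the exception in type $E_7$ and the restriction to finite entries. Two vertices of $\Delta(W/P)$ are called \emph{adjacent} if a reflection interchanges them, and $\T=\R\cup\{\infty\}$.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $(\Phi,P)$ be a minuscule type and let $\mu\in\T^{W/P}$ have nonempty support. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\mu$ satisfies the distance-$2$ relations and $\supp(\mu)$ is connected,
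\item $\mu\in\Dr(\Phi,P)$.
\end{enumerate}
Outside type $(B_n,P_n)$, they are also equivalent to each of the following:
\begin{enumerate}[label=(\alph*),resume]
\item the subdivision induced by $\mu$ is strongly matroidal,
\item the subdivision induced by $\mu$ is matroidal.
\end{enumerate}
\end{introthm}

In the classical types, Theorem \ref{intro:main} is a short step from Rinc\'on's theorems, which assume that the support is a matroid or an even Delta-matroid. Related weakenings of that assumption appear in \cite{MS} and, for unvaluated Delta-matroids, in \cite[Theorem A]{CDFS26}. The substance lies in type $E_7$, where we determine all solutions of the distance-$2$ relations that lie outside the Dressian.

\begin{introthm}[Theorem \ref{thm:E7}]\label{intro:E7}
Let $\mu\in\T^{W(E_7)/P_7}$ have nonempty support and satisfy the $126$ distance-$2$ relations. Then $\mu\in\Dr(E_7,P_7)$, unless $\supp(\mu)$ consists of two antipodal vertices.
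\end{introthm}

For vectors with entries in $\{0,\infty\}$, it follows that every Coxeter matroid of type $(E_7,P_7)$ is strong. This case of a problem from \cite[Section 6.16]{BGW} is announced in \cite{GKL} as the outcome of an exhaustive search, and \cite[Theorem 4.23]{GKL} depends on that search. Our proof uses no computer.

Murota's argument exchanges one prescribed element at a time. It does not carry over directly to $E_7$, where the quadrics of minimal support exclude some strong Coxeter matroids \cite[Section 1.1]{CDFS25}. We use a tropical version of the action of root subgroups to make a hypothetical counterexample rigid, and then rule it out by examining the cell at the center of the polytope.

Finally, the relation between matroidal subdivisions and distance $2$ has a form that holds for all parabolic subgroups, including type $(B_n,P_n)$.

\begin{introthm}[Theorem \ref{thm:edges}]\label{intro:edges}
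Let $P$ be any parabolic subgroup of a Weyl group $W$. A subdivision of a Coxeter matroid polytope for $W/P$ is matroidal if and only if none of its edges joins two vertices at distance $2$.
\end{introthm}

For the cube, this is due to Cheung, Chin, Liu, and Vinzant \cite{CCLV}.

\subsection*{Further directions}
\begin{itemize}
\item Is there a proof of Theorem \ref{intro:main} that avoids the classification of minuscule types?
\item In type $E_7$, can the minimum over the $28$ antipodal pairs be finite and attained exactly two or three times?
\end{itemize}

\section{Background on Coxeter Matroids and Dressians}

\subsection{Orbits and subdivisions}
Let $\Phi$ be a root system with Weyl group $W$, and write $\tau_\alpha$ for the reflection in $\alpha\in\Phi$. Fix a vector $\omega$ with stabilizer $P$ and identify $W/P$ with the orbit $X=W\omega$, whose elements we call \emph{vertices}. Since $X$ lies on a sphere, it is in convex position, and distinct $u,u'\in X$ satisfy $u'=\tau_\alpha u$ if and only if $u-u'$ is parallel to $\alpha$. In that case $u$ and $u'$ are \emph{adjacent}. Distance and connectedness always refer to the resulting graph on $X$.

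A nonempty set $\M\subseteq X$ is a \emph{Coxeter matroid} if every edge of $\Delta(\M)=\conv(\M)$ joins adjacent vertices. It is \emph{strong} if any two distinct $u,u'\in\M$ are separated by the mirror of a reflection $\tau$ with $\tau u,\tau u'\in\M$. This condition implies the first one \cite[Theorem 6.1.2]{BGW}.

Subdivisions of $\Delta(\M)$ are assumed to have their vertices in $\M$. A subdivision is \emph{(strongly) matroidal} if its cells are polytopes of (strong) Coxeter matroids. The support of $\mu\in\T^X$ is the set where $\mu$ is finite, and we always assume it to be nonempty. The cells of the induced subdivision $\Sub(\mu)$ of $\Delta(\supp\mu)$ are the convex hulls of the sets of minimizers of $\mu+\ell$, for $\ell$ linear.

\subsection{The relations}
Now let $\omega$ be minuscule. A vector \emph{satisfies} a tropical relation if the minimum of its terms is infinite or attained at least twice. The Dressian $\Dr(\Phi,P)$ consists of the vectors that satisfy all strong exchange relations. We recall these from \cite[Section 4]{GKL}.

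In the simply laced types, any two vertices at distance $2$ are opposite vertices of a face of $\Delta(X)$ that is a cross polytope. We call the pairs of opposite vertices of such a face its \emph{diagonals}. Vertices on different diagonals of the face are adjacent. The \emph{value} of a diagonal $\{u,u'\}$ is $\mu(u)+\mu(u')$, and the \emph{distance-$2$ relation} of the face has these values as its terms.
\begin{itemize}
\item In types $(A_{n-1},P_k)$ and $(D_n,P_n)\cong(D_n,P_{n-1})$, the strong exchange relations are the Grassmann--Pl\"ucker and Wick relations. The distance-$2$ relations are those with three and four terms, respectively.
\item In types $(D_n,P_1)$ and $(E_6,P_1)\cong(E_6,P_6)$, all strong exchange relations are distance-$2$ relations.
\item In type $(E_7,P_7)$ there is one further relation $f^{E_7}$, with the $28$ terms $\mu(u)+\mu(-u)$.
\end{itemize}

In type $(C_n,P_1)$ any two vertices are adjacent and there are no relations. In type $(B_n,P_n)$ the vertices are the subsets of $[n]$. Adding $n+1$ to the subsets of odd size identifies the graph on $X$ with that of type $(D_{n+1},P_{n+1})$, and it also identifies the strong exchange relations \cite[Proposition 4.11]{GKL}. We take as distance-$2$ relations those corresponding to the four-term Wick relations. They are supported on $3$-cubes and $4$-cubes. For finite $\mu$ the former imply the latter \cite[Lemma 4.10]{GKL}.

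We use two known results.

\begin{theorem}[{\cite[Theorem 1.1]{CDFS25}, \cite[Theorem 2.5]{GKL}}]\label{thm:cells}
If $\mu\in\Dr(\Phi,P)$, then $\Sub(\mu)$ is strongly matroidal.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1 and Corollary 5.2]{Rin}}]\label{thm:rincon}
In types $(A_{n-1},P_k)$ and $(D_n,P_n)$, a vector that satisfies the distance-$2$ relations and whose support is a Coxeter matroid lies in the Dressian.
\end{theorem}

\section{Matroidal Subdivisions of Orbit Polytopes}

In the first result of this section, $\omega$ is arbitrary. The proof adapts the minimal half-space argument of \cite[Theorem 3.5]{GKL}.

\begin{theorem}\label{thm:edges}
Let $\M\subseteq X$ be a Coxeter matroid. A subdivision $\Sub$ of $\Delta(\M)$ is matroidal if and only if no edge of $\Sub$ joins two vertices at distance $2$.
\end{theorem}

\begin{proof}
Call an edge of $\Sub$ \emph{bad} if its endpoints are not adjacent. Given that bad edges exist, we must find one whose endpoints have distance $2$.

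Let $\Delta$ be a minimal face of $\Delta(\M)$ containing a bad edge. Then $\dim\Delta\ge2$, and every bad edge in $\Delta$ meets its relative interior. Choose a bad edge $\varepsilon\subseteq\Delta$ and a nonzero affine function $l$ on $\Delta$ vanishing on $\varepsilon$, such that $l$ is positive at as few vertices of $\Delta$ as possible. Since $\varepsilon$ meets the relative interior of $\Delta$, some $2$-dimensional cell $\delta\subseteq\Delta$ contains $\varepsilon$ and has $l>0$ on $\delta\setminus\varepsilon$.

Suppose that $\delta$ has a second bad edge $[p,q]$, with $l(p)\le l(q)$. Then $l(p)\ge0$ and $l(q)>0$. The function $g(x)=\ip{p}{p-x}$ vanishes at $p$ and is positive on $X\setminus\{p\}$. Put
\[
l'=l-l(p)-\frac{l(q)-l(p)}{g(q)}\,g .
\]
This function vanishes on $[p,q]$ and is strictly smaller than $l$ at every vertex other than $p$. So it is negative at an endpoint of $\varepsilon$, and it is positive at fewer vertices than $l$. This contradicts the choice of $(\varepsilon,l)$.

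Hence the other edges of $\delta$ are parallel to roots. These roots span a plane, so their reflections generate a dihedral group. Going around $\delta$, we see that an element of this group maps one endpoint of $\varepsilon$ to the other. Every element of a dihedral group is a product of at most two reflections, so the endpoints have distance $2$.
\end{proof}

\begin{corollary}
Let $\Phi$ be of type $B_n$, $C_n$, or $D_n$, and let $\omega=e_1+\dots+e_k$ with $k\ge4$. A subdivision of a Coxeter matroid polytope is matroidal if and only if it is matroidal on each face obtained by fixing $k-4$ coordinates to values $\pm1$.
\end{corollary}

\begin{proof}
A reflection changes at most two coordinates. So two vertices at distance $2$ agree in at least $k-4$ nonzero coordinates, and Theorem \ref{thm:edges} applies.
\end{proof}

In the simply laced minuscule types, the hypothesis on the support can be weakened to connectedness. Straightening a path by local replacements, as we do below, is a standard device in the study of basis graphs; compare \cite{CCO}.

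\begin{proposition}\label{prop:paths}
Let $(\Phi,P)$ be minuscule and simply laced, and let $\mu\in\T^X$. Then $\Sub(\mu)$ is matroidal if and only if $\mu$ satisfies the distance-$2$ relations and has connected support.
\end{proposition}

\begin{proof}
Let $\Sub(\mu)$ be matroidal. Its $1$-skeleton is connected, hence so is $\supp(\mu)$. Suppose that a single diagonal has minimal value in some cross polytope face. After adding an affine function, $\mu$ vanishes on this diagonal and is positive on the other vertices of the face. The diagonal is then an edge of $\Sub(\mu)$, a contradiction.

For the converse, let $[u,u']$ be an edge of $\Sub(\mu)$. After adding a linear function, $u$ and $u'$ are the only minimizers of $\mu$. Among the shortest paths from $u$ to $u'$ inside $\supp(\mu)$, choose one, $u_0,\dots,u_m$, that minimizes $\sum_i\mu(u_i)$. For $0<i<m$ the pair $\{u_{i-1},u_{i+1}\}$ is a diagonal, so its face has another diagonal $\{z,z'\}$ of no larger value. Either of $z,z'$ could replace $u_i$ in the path. Therefore
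\[
2\mu(u_i)\le\mu(z)+\mu(z')\le\mu(u_{i-1})+\mu(u_{i+1}).
\]
Thus $\mu$ is convex along the path, and every $u_i$ is a minimizer. It follows that $m=1$.
\end{proof}

\section{The Minuscule Types}

We first deduce the main theorem from Theorem \ref{thm:E7}, which is proved independently in the next section.

\begin{theorem}\label{thm:main}
Conditions (a) and (b) of Theorem \ref{intro:main} are equivalent in every minuscule type. Outside type $(B_n,P_n)$, they are equivalent to (c) and to (d).
\end{theorem}

\begin{proof}
In type $(C_n,P_1)$ all four conditions always hold. Type $(B_n,P_n)$ reduces to type $(D_{n+1},P_{n+1})$. So let $\Phi$ be simply laced. Then (b) implies (c) by Theorem \ref{thm:cells}, (c) implies (d), and (d) is equivalent to (a) by Proposition \ref{prop:paths}.

It remains to derive (b) from (a) and (d). In types $(D_n,P_1)$ and $E_6$ there is nothing to prove. The edges of $\Delta(\supp\mu)$ are edges of $\Sub(\mu)$, so $\supp(\mu)$ is a Coxeter matroid by (d). Theorem \ref{thm:rincon} therefore settles types $(A_{n-1},P_k)$ and $(D_n,P_n)$. In type $(E_7,P_7)$ we apply Theorem \ref{thm:E7}, noting that an antipodal pair is not connected.
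\end{proof}

\begin{corollary}
In every minuscule type other than $(B_n,P_n)$, all Coxeter matroids are strong.
\end{corollary}

\begin{proof}
Apply the implication from (d) to (c) to the vector that is $0$ on $\M$ and $\infty$ elsewhere.
\end{proof}

\section{Type \texorpdfstring{$(E_7,P_7)$}{(E7,P7)}}

\begin{theorem}\label{thm:E7}
Let $\mu\in\T^X$ satisfy the distance-$2$ relations of type $(E_7,P_7)$. If $\supp(\mu)$ is not an antipodal pair, then $\mu$ satisfies $f^{E_7}$.
\end{theorem}

The exception is necessary: a vector supported on an antipodal pair satisfies the distance-$2$ relations vacuously, but not $f^{E_7}$.

\subsection{The Gosset polytope}
Let the roots have squared length $2$. The $56$ vertices have squared length $\frac32$ and pair with roots to $0$ or $\pm1$. Two vertices $u,u'$ have distance $1$, $2$, or $3$ according as $u-u'$ is a root, $u+u'$ is a root, or $u+u'=0$. Their inner product is then $\frac12$, $-\frac12$, or $-\frac32$. Each vertex has $27$ neighbors. The cross polytope facets have vertex sets
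\[
F_\alpha=\{u\in X:\ip u\alpha=1\},\qquad\alpha\in\Phi,
\]
and the six diagonals of $F_\alpha$ are the pairs of vertices with sum $\alpha$.

We use the standard coordinates adapted to a subsystem $D_6\times A_1$. Given a root $\alpha$, there is an orthonormal basis $e_1,\dots,e_6$ of $\alpha^\perp$ such that, with $e_{-i}=-e_i$, the set $X$ consists of the $24$ vectors
\[
y_i=e_i+\tfrac\alpha2,\qquad z_i=e_i-\tfrac\alpha2=-y_{-i},
\]
and the set $H$ of the $32$ vectors
\[
\sigma_S=\tfrac12\sum_{i\in S}e_i-\tfrac12\sum_{i\in[6]\setminus S}e_i,\qquad S\subseteq[6]\text{ of a fixed parity}.
\]
We may permute the basis and change signs. Each sign change switches the parity. Apart from $F_{\pm\alpha}$, there are two kinds of cross polytope facets.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\sigma\in H$ and $\ip\sigma{e_i}<0$, then $\{y_i,\sigma\}$ is a diagonal. The diagonals of its facet are the pairs $\{y_k,\sigma+e_i-e_k\}$ with $\ip{\sigma+e_i}{e_k}>0$. The same holds with $z$ in place of $y$.
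\item\label{D2} If $i\ne\pm j$, the diagonals of $F_{e_i+e_j}$ are $\{y_i,z_j\}$, $\{z_i,y_j\}$, and four pairs in $H$.
\end{enumerate}

For $\mu\in\T^X$ put
\[
w(u)=\mu(u)+\mu(-u),\qquad R(\alpha)=\min_{u\in F_\alpha}\bigl(\mu(u)+\mu(\alpha-u)\bigr).
\]
Suppose that Theorem \ref{thm:E7} fails. After adding a constant, we obtain a vertex $v$ and a vector $\mu$ that satisfies the distance-$2$ relations, with
\[
w(v)=0<w(u)\quad\text{for all }u\ne\pm v,\qquad\supp(\mu)\ne\{v,-v\}.
\]
We fix $v$ and call any such $\mu$ a \emph{counterexample}. Adding a linear function preserves counterexamples, and changes neither $w$ nor $R(\alpha)+R(-\alpha)$.

\subsection{Reduction to tight counterexamples}
The first lemma is modeled on Murota's proof of the local exchange theorem \cite[Theorem 5.2.25]{Mur00}.

\begin{lemma}\label{lem:wide}
If $\mu$ is a counterexample and $\alpha$ is a root with $\ip\alpha v\ne0$, then $R(\alpha)+R(-\alpha)\le0$.
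\end{lemma}

\begin{proof}
We may assume $v=y_1$, so that $-v=z_{-1}$. Suppose that $R(\alpha)+R(-\alpha)>0$. Adding multiples of $\ip\alpha\cdot$ and $\ip{e_1}\cdot$, we arrange that $R(\alpha),R(-\alpha)>0$ and $\mu(v)=\mu(-v)=0$. Then $\mu(y_{-1}),\mu(z_1)>0$. For $2\le j\le6$ we have
\[
\min\{\mu(y_j),\mu(z_j)\}+\min\{\mu(y_{-j}),\mu(z_{-j})\}\ge\min\{R(\alpha),R(-\alpha),w(y_j),w(z_j)\}>0.
\]
So after adding multiples of the $\ip{e_j}\cdot$, we have $\mu>0$ on $(F_\alpha\cup F_{-\alpha})\setminus\{\pm v\}$.

Suppose that $\mu$ is finite somewhere on $H$, and let $\sigma$ minimize $\mu$ on $H$. One of $\{v,\sigma\}$ and $\{-v,\sigma\}$ is a diagonal, of value $\mu(\sigma)$. By \ref{D1}, all other diagonals of its facet have larger value. This is impossible, so $\mu=\infty$ on $H$.

For $j\ne\pm1$, the relations of the facets \ref{D2} now read
\[
\mu(y_j)=\mu(z_j)+\mu(y_{-1}),\qquad\mu(z_j)=\mu(y_j)+\mu(z_1).
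\]
They force $\mu(y_j)=\mu(z_j)=\infty$. The relations of $F_{\pm\alpha}$ then give $\mu(y_{-1})=\mu(z_1)=\infty$. Hence $\supp(\mu)=\{\pm v\}$, a contradiction.
\end{proof}

The next construction imitates the action of a generic element of a root subgroup. In type $A$ it corresponds to adding a multiple of one column of a matrix to another.

\begin{lemma}\label{lem:root}
Let $\mu$ be a counterexample with values in $\Z\cup\{\infty\}$, and let $\alpha$ be a root with $R(-\alpha)<\infty$. Put $t=1-R(-\alpha)$ and
\[
\mu^\alpha(u)=\begin{cases}\min\{\mu(u),\,t+\mu(u-\alpha)\}&\text{if }u\in F_\alpha,\\ \mu(u)&\text{otherwise.}\end{cases}
\]
Then $\mu^\alpha$ is a counterexample.
\end{lemma}

\begin{proof}
For $u\in F_\alpha$, the pair $\{u-\alpha,-u\}$ is a diagonal of $F_{-\alpha}$, so $t+\mu(u-\alpha)+\mu(-u)\ge1$. Hence passing to $\mu^\alpha$ keeps $w(v)=0$ and $w(u)\ge1$ for $u\ne\pm v$. The support can only grow.

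It remains to check the relation of each facet $F_\beta$. We use that if two vectors attain their minima twice, then so does their coordinatewise minimum. Let $\{u,u'\}$ be a diagonal of $F_\beta$ with $\ip u\alpha\ge\ip{u'}\alpha$.

If $\ip\alpha\beta<0$, then $F_\beta$ is disjoint from $F_\alpha$ and nothing changes.

If $\ip\alpha\beta=1$, then $u\in F_\alpha$ and $u'\perp\alpha$. The new value is the minimum of the old one and $t+\mu(u-\alpha)+\mu(u')$. The pairs $\{u-\alpha,u'\}$ run through the diagonals of $F_{\beta-\alpha}$, so the relation holds.

If $\ip\alpha\beta=0$, the value can change only when $u\in F_\alpha$ and $u'\in F_{-\alpha}$. In that case $\{u'+\alpha,u-\alpha\}$ is a different diagonal of $F_\beta$. Both values are replaced by their minimum with the same number $t+\mu(u-\alpha)+\mu(u')$, so the relation holds.

If $\beta=\alpha$, then $u-\alpha=-u'$ and the new value is
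\[
\min\{\mu(u)+\mu(u'),\ \ t+w(u),\ \ t+w(u'),\ \ 2t+\mu(-u)+\mu(-u')\}.
\]
Over all diagonals, the first entry attains its minimum $R(\alpha)$ twice, and the last attains its minimum $t+1$ twice. If $\alpha\perp v$, the middle entries are at least $t+1$. Otherwise they are at least $t$, and $t>R(\alpha)$ by Lemma \ref{lem:wide}. In both cases the relation holds.
\end{proof}

Call a counterexample \emph{tight} if $w(u)=1$ for all $u\ne\pm v$.

\begin{proposition}\label{prop:tight}
If there is a counterexample, then there is a tight one.
\end{proposition}

\begin{proof}
Fix the support of a counterexample and the diagonals of minimal value in each facet. The counterexamples with these data are described by homogeneous linear equations and strict inequalities with integer coefficients. So one of them has values in $\Z\cup\{\infty\}$.

By Lemma \ref{lem:wide}, we may apply Lemma \ref{lem:root} successively to all roots not orthogonal to $v$. Every vertex other than $\pm v$ is adjacent to $v$ or to $-v$, so the result has values in $\Z$. Among the counterexamples with values in $\Z$, choose $\mu$ with $\sum_uw(u)$ minimal.

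Suppose that $w(u)\ge2$ for some $u$. If $u$ lies on a diagonal $\{u,u'\}$ of minimal value in some facet $F_{-\alpha}$, then $-u=u'+\alpha$ and
\[
\mu^\alpha(-u)\le1-R(-\alpha)+\mu(u')=1-\mu(u)<\mu(-u).
\]
As $\mu^\alpha\le\mu$, this contradicts minimality. If $u$ lies on no such diagonal, we decrease $\mu(u)$ by $1$. By integrality, the diagonals of minimal value remain minimal, and we again contradict minimality.
\end{proof}

From now on, $\mu$ is a tight counterexample. We no longer need its values to be integers.

\begin{lemma}\label{lem:parallel}
Let $u_1,\dots,u_6\in F_{-\alpha}$ lie on distinct diagonals, and put $\delta_i=\mu(u_i+\alpha)-\mu(u_i)$.
\begin{enumerate}[label=(\alph*)]
\item At least one of $\min_i\delta_i$ and $\max_i\delta_i$ is attained twice. If $\alpha\perp v$, both are.
\item If five of the $\delta_i$ vanish, then $\alpha\perp v$ and all six vanish.
\end{enumerate}
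\end{lemma}

\begin{proof}
The diagonals of $F_\alpha$ have values $\delta_i+w(u_i)$, and those of $F_{-\alpha}$ have values $-\delta_i+w(u_i+\alpha)$. No two of the twelve vertices $u_i,u_i+\alpha$ are antipodal. So $w$ equals $1$ on all of them, with at most one exception, and with none if $\alpha\perp v$. This proves (a).

In the situation of (b), five values equal $1$ in one of the two facets, and five values are nonnegative in the other. Hence $R(\alpha)+R(-\alpha)\ge1$. Lemma \ref{lem:wide} gives $\alpha\perp v$, and then (a) applies.
\end{proof}

\subsection{The central cell}
Let $C$ be the vertex set of the cell of $\Sub(\mu)$ that contains $0$ in its relative interior. After adding a linear function, $C$ is the set of minimizers of $\mu$. It has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $C$ contains a diagonal of a facet, then it contains a second diagonal of that facet.
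\item\label{C2} A linear function that is positive somewhere on $C$ is negative somewhere on $C$.
\end{enumerate}

\begin{lemma}\label{lem:noantipodes}
The set $C$ contains no antipodal pair.
\end{lemma}

\begin{proof}
Such a pair would minimize $w$, so it would be $\{\pm v\}$, and $\min\mu=0$. By Lemma \ref{lem:wide}, each of the $54$ facets $F_\alpha$ containing $v$ or $-v$ then has $R(\alpha)=0$. So each has two diagonals in $C$.

Let $N_\pm$ be the set of neighbors of $\pm v$ in $C$. Since $N_+$ and $-N_-$ are disjoint, $|N_+|+|N_-|\le27$. We may assume $n=|N_+|\le13$. The $27$ facets $F_\alpha$ containing $v$ have at least $54$ diagonals in $C$. At most $|N_-|\le27-n$ of these contain $v$, and the others lie in $N_+$. So $N_+$ contains $m\ge27+n$ pairs at distance $2$.

For $u\in N_+$, the vectors $u-v/3$ have squared length $\frac43$. Their inner products are $\frac13$ for adjacent vertices and $-\frac23$ for vertices at distance $2$. Hence
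\[
0\le\Bigl|\sum_{u\in N_+}(u-v/3)\Bigr|^2=\frac{n^2}3+n-2m\le\frac{n^2}3-n-54,
\]
which is false for $n\le13$.
\end{proof}

A \emph{triangle} is a set of three pairwise adjacent vertices.

\begin{proposition}\label{prop:triangles}
There are five distinct triangles, translates of one another, on each of which $\mu$ is constant.
\end{proposition}

\begin{proof}
\emph{Step 1: four parallel edges.} By \ref{C2}, some $c\in C$ satisfies $\ip c{\sum_{u\in C}u}\le0$. Let $N_1$ and $N_2$ be the sets of elements of $C$ at distance $1$ and $2$ from $c$. By Lemma \ref{lem:noantipodes}, the inequality says $|N_2|\ge|N_1|+3$. For each $q\in N_2$, property \ref{C1} gives distinct $p,p'\in N_1$ with $p+p'=c+q$. Since $2|N_2|>2|N_1|$, some $p$ occurs for three different $q$. For the root $\alpha=p-c$, the pair $(c,p)$ and the three pairs $(p',q)$ are of the form $(u,u+\alpha)$ and lie in $C$.

\smallskip
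\emph{Step 2: coordinates.} We use the coordinates adapted to $\alpha$. By Lemma \ref{lem:noantipodes}, we may assume that $y_i$ and $z_i$ both lie in $C$ exactly for $i\in[n]$, where $4\le n\le6$. Then $y_{-i},z_{-i}\notin C$ for $i\in[n]$. If $n\le5$, we choose the sign of $e_6$ so that the sets $S$ indexing $H$ have odd size.

If $n\ge5$, then $C$ contains no further $y_j$ or $z_j$, by Lemma \ref{lem:parallel}(b). Let $n=4$, and suppose that $y_j,z_k\in C$ with $|j|,|k|\in\{5,6\}$. Then $j\ne\pm k$. The six differences $\delta_i$ at $z_1,\dots,z_4,z_j,z_k$ consist of four zeros, a negative number, and a positive number. This contradicts Lemma \ref{lem:parallel}(a). After replacing $\alpha$ by $-\alpha$ if necessary, we therefore have $C\cap F_\alpha=\{y_1,\dots,y_n\}$ in all cases.

Applying \ref{C1} and \ref{D1} to $\{y_j,\sigma_S\}$ gives an exchange rule:
\begin{equation}\label{eq:swap}
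\text{if }\sigma_S\in C\text{ and }j\in[n]\setminus S,\text{ then }\sigma_{(S\cup j)\setminus k}\in C\text{ for some }k\in S\cap[n].
\end{equation}
In particular, $S$ meets $[n]$ whenever $\sigma_S\in C$.

\smallskip
\emph{Step 3: a product of simplices.} The linear function $\lambda=\ip{e_1+\dots+e_6}\cdot$ is positive at $y_1$, so it is negative somewhere on $C$. Note that $\lambda(\sigma_S)=|S|-3$. We distinguish three cases.

\emph{Case $n\ge5$, odd parity.} Here $C$ contains some $\sigma_S$ with $|S|=1$. By \eqref{eq:swap}, it contains the triangles $\{y_j,z_j,\sigma_{\{j\}}\}$ for all $j\in[n]$, and we are done.

\emph{Case $n=6$, even parity.} The sets $S$ with $|S|=2$ and $\sigma_S\in C$ are the edges of a graph on $[6]$, and there is at least one. By \eqref{eq:swap}, non-adjacency in this graph is transitive, so the graph is complete multipartite. Hence there is a partition $[6]=A\sqcup B$ with $1\le|A|\le3$ and $\sigma_{\{i,j\}}\in C$ for all $i\in A$ and $j\in B$.

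\emph{Case $n=4$.} By \eqref{eq:swap}, each of the two families $\{\sigma_{\{j\}}\}_{j\in[4]}$ and $\{\sigma_{\{j,5,6\}}\}_{j\in[4]}$ is contained in $C$ or disjoint from it. Property \ref{C2} for $\ip{e_1+\dots+e_4}\cdot$ shows that at least one is contained in $C$. After changing the signs of both $e_5$ and $e_6$ if necessary, the second one is.

Suppose that the first is not. Then the only elements of $C$ at which $\lambda$ can be negative are $z_{-5}$ and $z_{-6}$, so we may assume $z_{-5}\in C$. Apply \ref{C1} and \ref{D2} to $\{y_1,z_{-5}\}$. As $y_{-5}\notin C$, we obtain $\sigma_S,\sigma_{S'}\in C$ with sum $e_1-e_5$. Neither $S$ nor $S'$ contains $5$, and only one of them contains $6$, so we may assume $S\subseteq[4]$. If $|S|=1$, then $\sigma_S$ is in the first family. If $|S|=3$, then $-\sigma_S$ is in the second. Both are impossible, so $C$ contains both families. We now change the sign of $e_6$. Then the parity is even, and $\sigma_{\{j,5\}},\sigma_{\{j,6\}}\in C$ for all $j\in[4]$.

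\smallskip
\emph{Step 4: the last two cases.} The parity is now even. For distinct $i,j\in[6]$ put
\[
u_{ij}=\sigma_{\{i,j\}},\qquad u_{i7}=y_i,\qquad u_{i8}=z_i,\qquad u_{78}=\sigma_{[6]},
\]
with unordered indices. Then $X=\{\pm u_{ij}:1\le i<j\le8\}$. For distinct $i,j\in[8]$, the difference $\alpha_{ij}=u_{ik}-u_{jk}$ is a root that does not depend on $k$. The six vertices $u_{jk}$ with $k\ne i,j$ lie on distinct diagonals of $F_{-\alpha_{ij}}$. Moreover, $\alpha_{ij}\perp u_{kl}$ if $i,j\notin\{k,l\}$.

In both cases we have found a partition $[8]=I\sqcup K$ with $u_{ik}\in C$ for all $i\in I$ and $k\in K$. Namely, $I=B$ in one case and $I=[4]$ in the other. If the parts have sizes $3$ and $5$, these vertices form the five triangles we need.

So let $|I|=|K|=4$, and write $v=\pm u_{pq}$. One of the parts contains at most one of $p,q$. After renumbering, we may therefore assume $I=[4]$ and $p,q\notin\{2,3,4,5\}$. Put $h_{ij}=\mu(u_{ij})-\min\mu\ge0$.

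For $\{i,j,k\}=\{2,3,4\}$, the six differences for the root $\alpha_{ij}\perp v$ are four zeros, $h_{i1}-h_{j1}$, and $h_{ik}-h_{jk}$. By Lemma \ref{lem:parallel}(a), the last two are equal. Thus $h_{12}+h_{34}=h_{13}+h_{24}=h_{14}+h_{23}$. So there are real numbers $x_1,\dots,x_4$ with $h_{ij}=x_i+x_j$ for distinct $i,j\in I$.

For $i\in\{2,3,4\}$, the six differences for $\alpha_{i5}\perp v$ are $h_{il}\ge0$ for $l\in I\setminus i$, and $-h_{5l}\le0$ for $l\in K\setminus5$. By Lemma \ref{lem:parallel}(a), the maximum of $x_l$ over $l\in I\setminus i$ is attained twice. If $x_1$ is the largest of the four numbers, it follows that at least two of $x_2,x_3,x_4$ equal $x_1$. Otherwise it follows that $x_2=x_3=x_4$. In either case $x$ is constant on a $3$-element set $J\subseteq I$. Then $\mu$ is constant on each of the five triangles $\{u_{jl}:j\in J\}$ with $l\in[8]\setminus J$.
\end{proof}

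\subsection{Proof of Theorem \ref{thm:E7}}
By Proposition \ref{prop:tight}, it suffices to rule out a tight counterexample $\mu$.

The edge directions of the triangles in Proposition \ref{prop:triangles} form a subsystem of type $A_2$. All such subsystems of $E_7$ are conjugate, so we may use the standard coordinates adapted to $A_5\times A_2$. Let $a_1,\dots,a_6$ and $b_1,b_2,b_3$ be the projections of the standard bases of $\R^6$ and $\R^3$ to the hyperplanes with coordinate sum zero. Then
\[
X=\{\pm(a_i+b_k):i\in[6],\ k\in[3]\}\cup\{a_I:I\subseteq[6],\ |I|=3\},\qquad a_I=\sum_{i\in I}a_i .
\]
This description is preserved when all $a_i$ and $b_k$ are replaced by their negatives. So we may assume that our five triangles are among the six triangles $\{a_i+b_1,a_i+b_2,a_i+b_3\}$.

Apply Lemma \ref{lem:parallel}(b) to the roots $b_k-b_l$. It shows that $\mu$ is constant on all six triangles, and that $v=a_V$ for some $V$. After adding a linear function, there is a constant $\kappa$ with
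\[
\mu(a_i+b_k)=\kappa,\qquad\mu(-a_i-b_k)=1-\kappa\qquad\text{for all }i,k.
\]
Passing to the negatives again if necessary, we may assume $\kappa\ge\frac12$.

Write $\mu_I=\mu(a_I)$, and abbreviate $\{i\}\cup J$ to $iJ$. For $J=\{i,j\}$, the facet of the root $a_i+a_j-b_1$ has two diagonals of value $2\kappa\ge1$. Its other four diagonals are $\{a_{mJ},-a_m-b_1\}$ for $m\notin J$, of value $\mu_{mJ}+1-\kappa$. Hence, for every $2$-element set $J$,
\begin{equation}\label{eq:tie}
\text{if }\min_{m\notin J}\mu_{mJ}\le0,\text{ then this minimum is attained twice.}
\end{equation}
We will contradict \eqref{eq:tie} by ordering the indices.

Put $R_{ij}=R(a_i-a_j)$. The facet of $a_i-a_j$ has three diagonals $\{a_i+b_k,-a_j-b_k\}$ of value $1$. It also has one diagonal of value $\mu_{iJ}+\mu_{iJ'}$ for each of the three partitions $J|J'$ of $[6]\setminus\{i,j\}$ into pairs. In particular $R_{ij}\le1$.

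We claim that $R_{ij}=1$ or $R_{ji}=1$. Otherwise, each is attained by two of the three partitions, so some partition $J|J'$ attains both. Then
\[
R_{ij}+R_{ji}=w(a_{iJ})+w(a_{iJ'}).
\]
If $V$ does not separate $i$ from $j$, the right side is $2$, although $R_{ij},R_{ji}<1$. If $V$ separates them, the right side is at least $1$, contradicting Lemma \ref{lem:wide}. This proves the claim.

Write $i\preceq j$ if $\mu_{iJ}\le\mu_{jJ}$ for all pairs $J\subseteq[6]\setminus\{i,j\}$. If $R_{ji}=1$, then
\[
\mu_{jJ}+\mu_{jJ'}\ge1\ge w(a_{iJ})=\mu_{iJ}+\mu_{jJ'}
\]
for all $J$, so $i\preceq j$. Thus any two indices are comparable. The relation is also transitive. Indeed, if $i\preceq j\preceq k$, the only pairs that need checking are $J=\{j,m\}$, and for these $\mu_{ijm}\le\mu_{ikm}\le\mu_{jkm}$. We renumber so that $1\preceq2\preceq\dots\preceq6$.

Let $i$ be the smallest index that $V$ separates from $j=i+1$. Since $|V|=3$, we have $i\le3$. From $i\preceq j$ we get $R_{ij}\le R_{ji}$. The claim and Lemma \ref{lem:wide} now give
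\[
R_{ji}=1,\qquad R_{ij}\le-1.
\]

Suppose that $i\le2$, and let $\{i,j,l\}=\{1,2,3\}$. Two partitions attain $R_{ij}$, so one of $l4|56$ and $l5|46$ does. Call it $J|J'$, with $l\in J$. The ordering gives $\mu_{iJ}\le\mu_{iJ'}$, so $\mu_{iJ}<0$. Moreover,
\[
\mu_{iJ}+\mu_{iJ'}\le-1<w(a_{jJ})=\mu_{jJ}+\mu_{iJ'},
\]
so $\mu_{iJ}<\mu_{jJ}$. The two remaining indices $m\notin J$ lie in $\{4,5,6\}$ and satisfy $\mu_{mJ}\ge\mu_{jJ}$. This contradicts \eqref{eq:tie}.

Suppose that $i=3$. Then $V$ is $\{1,2,3\}$ or its complement, so $\mu_{123}+\mu_{456}=0$. The ordering gives $\mu_{123}\le\mu_{456}$, so $\mu_{123}\le0$. From $R_{43}=1$ we get $\mu_{124}+\mu_{456}\ge1$. Hence
\[
\mu_{123}<\mu_{124}\le\mu_{125}\le\mu_{126},
\]
which contradicts \eqref{eq:tie} for $J=\{1,2\}$.

So there is no counterexample, and the theorem follows. \qed

\end{document}
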